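\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\i{{\rm i}}
\def\l{\lambda}
\def\d{\partial}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\B{\mathbb B}
\def\cp{\mathbb{CP}^1}
\def\q{{\bf q}}
\def\T{{\bf T}}
\def\Id{{\bf 1}}
\def\M{{\cal H}}
\def\Mh{\widehat{\cal H}}
\def\Per{{\cal P}}
\def\surf{{\cal L}}
\def\vol{{\rm vol}}
\def\im{{\rm Im}\,}
\def\Sp{{\rm Sp}}
\def\corank{{\rm corank}\,}

\begin{document}

\title{Periods of holomorphic differentials on Hurwitz spaces and solvability of the associated Riemann-Hilbert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} The period vectors of holomorphic differentials on the coverings from a given Hurwitz space are determined, for every genus $g\geq1$, every degree $N\geq 3$ and every ramification over infinity. All vectors of positive volume occur, except those which correspond to a $k$-fold covering of a torus with $g>N(k-1)+1$. The Riemann-Hilbert problem of the $\q$-deformed Frobenius structure on any Hurwitz space of positive genus is shown to be solvable everywhere if and only if $\im\q\geq0$. This answers a question of Shramchenko. For other $\q$, every set of partial indices of rank less than $g$ which is allowed by the signature of $\im\q$ and by the number of moduli occurs over a dense subset of the Hurwitz space.

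\section{Introduction}

A Riemann-Hilbert problem with fixed monodromy data need not remain solvable when its parameters move. Solvability fails on the Malgrange divisor, the zero set of the isomonodromic tau-function, and the degree of the failure is measured by the partial indices of the problem. Even an explicit formula for the tau-function may not show whether this divisor is empty.

This is the situation for Frobenius structures on Hurwitz spaces. Dubrovin \cite{2D} constructed such structures on the spaces of genus $g$ coverings of $\cp$ with prescribed ramification over infinity. Shramchenko \cite{deform} found deformations of them which depend on a complex symmetric $g\times g$ matrix $\q$, and in \cite{Shr} she solved the corresponding Riemann-Hilbert problems. The undeformed problem is always solvable. The Malgrange divisor of the deformed one is
\begin{equation}
\label{divisor}
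\det(\B+\q)=0,
\end{equation}
where $\B$ is the Riemann matrix of the covering surface. The question for which $\q$ this divisor is non-empty was left open in \cite{Shr}, Section 3.2.

Equation (\ref{divisor}) says that the periods of some non-zero holomorphic differential lie in a given subspace of $\C^{2g}$. One is thus led to the more basic problem of finding all period vectors which occur on a Hurwitz space. When the surface is unrestricted, the answer is Haupt's theorem \cite{Haupt}. For a vector $\chi=(\alpha,\beta)\in\C^g\oplus\C^g$ of $a$- and $b$-periods put
\begin{equation*}
\vol(\chi):=\sum_{j=1}^g\im(\bar\alpha_j\beta_j).
\end{equation*}
If $\vol(\chi)>0$ and the components of $\chi$ generate a lattice $\Lambda\subset\C$, we call $\chi$ a {\it lattice vector}, and we call the integer $k=\vol(\chi)/{\rm area}(\C/\Lambda)$ its {\it degree}. Haupt proved that, for $g\geq2$, the period vectors of non-zero holomorphic differentials are all vectors of positive volume other than lattice vectors of degree one. Kapovich \cite{Kap} gave another proof, based on the action of $\Sp(2g,\Z)$; see also \cite{CDF,Winsor}. The theorem was extended to differentials with prescribed orders of zeros in \cite{BJJP,LeFils}.

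In this paper we solve the problem for Hurwitz spaces of degree $N\geq3$. We show (Theorem \ref{thm_periods}) that a vector of positive volume fails to occur exactly when it is a lattice vector with
\begin{equation*}
g>N(k-1)+1.
\end{equation*}
The answer does not depend on the ramification over infinity. In particular, three-fold coverings carry every non-lattice period vector, although for $g\geq4$ they have at most $2g+1$ of the $3g-3$ moduli.

We then describe the solvability of the deformed Riemann-Hilbert problem for all $N\geq2$ (Theorem \ref{thm_RH}). The Malgrange divisor is empty if and only if $\im\q$ is positive semidefinite. The partial indices always have the form
\begin{equation}
\label{indices}
(\underbrace{1,\dots,1}_{r},0,\dots,0,\underbrace{-1,\dots,-1}_{r}),
\end{equation}
and their {\it rank} $r$ does not exceed the number of negative eigenvalues of $\im\q$. This is the only restriction as long as $r<g$ and $r(r+1)/2$ does not exceed the number of moduli of the covering surfaces. There are no exceptional matrices $\q$. We do not treat the case $r=g$, which asks whether $-\q$ is itself the Riemann matrix of a covering and so contains the Schottky problem.

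The proof of the first theorem follows Kapovich's strategy: one finds an open set of period vectors which meets the closure of every relevant orbit. The open set is obtained from curves in $E\times\cp$, where $E$ is an elliptic curve. Severi varieties of this surface were studied by Bujokas \cite{Buj} and by Knutsen and Lelli-Chiesa \cite{KL}, whose existence results are the closest to our lattice case. We need in addition prescribed tangency to $E\times\{\infty\}$, simple branching and an arbitrary homology basis. The second theorem combines the Howe-Moore mixing theorem with the Ax-Schanuel theorem \cite{MPT}. The idea of deducing transversality from the latter is taken from \cite{ES,KU,GMST}, where it is applied to Hecke translates.

Section \ref{sect_RH} recalls the notion of partial indices. In Section \ref{sect_Hurwitz} we discuss Hurwitz spaces, find their monodromy groups and compute the partial indices of the deformed problem. The two theorems are proved in Sections \ref{sect_periods} and \ref{sect_solv}, and Section \ref{sect_examples} gives examples.

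\section{The Riemann-Hilbert problem}
\label{sect_RH}

A semisimple Frobenius manifold with canonical coordinates $\l_1,\dots,\l_n$ defines the compatible system \cite{2D}
\begin{align}
\d_z\Psi&=\Big(U+\frac1z[\Gamma,U]\Big)\Psi, \label{RHz}\\
\d_{\l_j}\Psi&=(zE_j-[E_j,\Gamma])\Psi. \label{RHi}
\end{align}
Here $U={\rm diag}(\l_1,\dots,\l_n)$, $E_j=\d_{\l_j}U$, and $\Gamma$ is the matrix of rotation coefficients. The Riemann-Hilbert problem asks for an invertible matrix with the asymptotics $(\Id+O(1/z)){\rm e}^{zU}$ at infinity, a given Stokes matrix and a given singularity at the origin. The last condition prescribes the solution up to a left factor which is holomorphic and invertible at $z=0$.

Suppose that $\Psi$ solves one such problem. Consider a second problem with the same Stokes matrix, whose singularity at the origin is that of a matrix $\Phi(z)$ with the same monodromy as $\Psi$. Its solution must have the form $Y\Psi$, where $Y$ is holomorphic and invertible on $\cp\setminus\{0\}$ and $Y(\infty)=\Id$. The condition at the origin is that $YJ$ be holomorphic and invertible there, where
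\begin{equation*}
J(z):=\Psi(z)\Phi(z)^{-1}.
\end{equation*}
In our case $J$ will be holomorphic and invertible on $\C\setminus\{0\}$ and meromorphic at $0$. By Birkhoff's theorem,
\begin{equation*}
J=J_-\,{\rm diag}(z^{\kappa_1},\dots,z^{\kappa_n})\,J_+,
\end{equation*}
with $J_-$ and $J_+$ holomorphic and invertible on $\cp\setminus\{0\}$ and on $\C$, respectively. The integers $\kappa_1\geq\dots\geq\kappa_n$ are the {\it partial indices}. The second problem is solvable if and only if they all vanish.

For $s\geq0$, let $h_s$ be the dimension of the space of row vectors $y\in z^{-s}\C[z^{-1}]^n$ such that $yJ$ is holomorphic at the origin. The factorization gives
\begin{equation}
\label{hs}
h_s=\sum_{j=1}^n\max(\kappa_j-s+1,0),\qquad \sum_{j=1}^n\kappa_j={\rm ord}_{z=0}\det J.
\end{equation}

\section{Hurwitz spaces}
\label{sect_Hurwitz}

\subsection{Definitions}

Let $g\geq1$, and let $\M=\M_{g;n_0,\dots,n_m}$ be the space of coverings $\l:\surf\to\cp$ of genus $g$ with poles of orders $n_0+1,\dots,n_m+1$ and with simple distinct finite branch points $\l_j=\l(P_j)$. The degree is $N=\sum(n_i+1)\geq2$. The number of finite branch points is
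\begin{equation}
\label{n}
n=2g+N+m-1,
\end{equation}
and they serve as local coordinates. The space $\M$ is connected \cite{Nat}.

Let $\Mh$ be a connected component of the space of such coverings equipped with a canonical homology basis. To a point $x\in\Mh$ there correspond the normalized holomorphic differentials $\omega_1,\dots,\omega_g$ and the Riemann matrix $\B(x)$. For a symmetric matrix $M$ put
\begin{equation*}
L(M):=\{(\alpha,\alpha M)\},
\end{equation*}
where $\alpha$ runs over complex row vectors. This is a Lagrangian subspace for the standard symplectic form, and on it $\vol=\alpha\,(\im M)\,\bar\alpha^T$. The period vectors of holomorphic differentials at $x$ form the space $L(\B(x))$.

The group $\Sp(2g,\Z)$ acts by changing the homology basis, and this induces its linear action on period vectors. We denote by $\Delta$ the stabilizer of $\Mh$. It is the monodromy group of the first homology of $\surf$ over $\M$. We denote by $D$ the {\it number of moduli}, that is, the generic rank of the map $x\mapsto\B(x)$.

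\subsection{Variational formulas}
\label{sect_Rauch}

Let $\omega_k(P_j)$ be the value of $\omega_k$ at $P_j$ in the local parameter $\sqrt{\l-\l_j}$. The Rauch formula (see \cite{Shr}, Section 3.3) reads
\begin{equation}
\label{Rauch}
\d_{\l_j}\B_{kl}=\pi\i\,\omega_k(P_j)\omega_l(P_j).
\end{equation}

We also need it for a function $\l$ with arbitrary finite critical points. Near such a point $P$ write $\l=\l(P)+\zeta^e$. Replace the covering in a small neighbourhood of each $P$ by the polynomial
\begin{equation}
\label{unfolding}
\l=\l(P)+\zeta^e+\sum_{j=0}^{e-2}t_{P,j}\,\zeta^j .
\end{equation}
This gives a family of coverings with $n$ small parameters $t_{P,j}$ and with unchanged orders of poles. At $t=0$,
\begin{equation}
\label{Rauch2}
\frac{\d\B_{kl}}{\d t_{P,j}}=2\pi\i\;\underset{P}{\rm res}\;\frac{\zeta^j\omega_k\omega_l}{d\l}.
\end{equation}
Indeed, for generic $t$ formula (\ref{Rauch}) and the chain rule express the derivative as the integral of $\zeta^j\omega_k\omega_l/d\l$ over a small fixed circle around $\zeta=0$, and this identity extends to $t=0$ by continuity.

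\subsection{The monodromy group}

For coverings with simple poles the first claim of the next lemma is classical \cite{BE}.

\begin{lemma}
\label{lem_monodromy}
If $N\geq3$ or $g=1$, then $\Delta=\Sp(2g,\Z)$. In all cases $\Delta$ has finite index in $\Sp(2g,\Z)$, and $D\geq2g-1$.
\end{lemma}

{\it Proof.} For $N=2$ we have $D=2g-1$, and $\Delta$ contains the principal congruence subgroup of level two \cite{AC}; in genus one it is the whole modular group.

Let $N\geq3$. Take a genus zero covering with the given orders of poles. It is described by a sequence of transpositions generating the symmetric group. Two of them have exactly one letter in common. After braid moves and a relabelling of the sheets the sequence begins with $(23),(12)$. Inserting $2g$ copies of $(12)$, we obtain a point of $\M$ whose first branch points $u,v_1,\dots,v_{2g+1}$ have the monodromies $(23),(12),\dots,(12)$.

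A braid which preserves the sequence of transpositions defines a loop in $\M$, and the monodromy along this loop is the lift of the braid to $\surf$. The half-twists exchanging $v_j$ and $v_{j+1}$ lift to the Dehn twists along a chain of curves $c_1,\dots,c_{2g}$. For $g=1$ these twists generate the mapping class group.

For $g\geq2$, let $\delta$ be a circle enclosing $v_1,\dots,v_4$, and let $\delta'$ be a larger circle enclosing also $u$. Apart from contractible curves, the preimage of $\delta$ consists of the two boundary curves $d_1,d_2$ of a neighbourhood of $c_1\cup c_2\cup c_3$; they lie on the sheets $1$ and $2$. Passing to $\delta'$ attaches a disc from the sheet $3$ to $d_2$ by a band. So the non-contractible curves over $\delta'$ are isotopic to $d_1$ and $d_2$, and they cover $\delta'$ once and twice, respectively. Hence the twists $T_\delta$ and $T_{\delta'}^2$, which preserve the sequence of transpositions, lift to
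\begin{equation*}
T_{d_1}T_{d_2}\qquad\mbox{and}\qquad T_{d_1}^2T_{d_2}.
\end{equation*}
Thus $T_{d_1}$ is a lift too. By Humphries' theorem (\cite{FM}, Chapter 4), the twists along $c_1,\dots,c_{2g},d_1$ generate the mapping class group. Therefore $\Delta=\Sp(2g,\Z)$.

Finally, shrink the configuration $v_1,\dots,v_{2g+1}$ homothetically to a point. The rest of the covering has genus zero, so the Jacobian of $\surf$ tends to that of the curve $w^2=\prod(v-v_j)$. The closure of the image of $\M$ thus contains an open set of hyperelliptic Jacobians, and $D\geq2g-1$. $\Box$

\subsection{Deformed Frobenius structures and their partial indices}

Let $Q$ be the $g\times n$ matrix with the entries $\omega_k(P_j)$. It has rank $g$, because a non-zero holomorphic differential has only $2g-2<n$ zeros. The residue theorem for $\omega_k\omega_l/d\l$ gives $QQ^T=0$.

We use the following results of \cite{Shr}, Theorems 1 and 5. For Dubrovin's Frobenius structure, the system (\ref{RHz}), (\ref{RHi}) has holomorphic coefficients on $\Mh$. Its canonical solution $\Psi(z,x)$ therefore continues to the whole universal covering of $\Mh$. Outside the divisor (\ref{divisor}), the deformed structure gives a system of the same form, whose canonical solution is
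\begin{equation}
\label{dressing}
\Psi_\q=\Big(\Id-\frac{\T}{z}\Big)\Psi,\qquad \T=\pi\i\,Q^T(\B+\q)^{-1}Q,\qquad \T^2=0.
\end{equation}

The function $\det(\B+\q)$ is not identically zero. Otherwise $L(-\q)$ would meet $\gamma L(\B(x))$ non-trivially for all $\gamma\in\Delta$. Since $\Delta$ is Zariski dense in $\Sp(2g,\C)$, it would then meet every Lagrangian subspace non-trivially, which is absurd.

Fix a point $x_*$ of the universal covering outside the divisor. The {\it deformed Riemann-Hilbert problem} at an arbitrary point $x$ is the problem with the monodromy data of $\Psi_\q$. In the notation of Section \ref{sect_RH}, it has $J(z,x)=\Psi(z,x)\Psi_\q(z,x_*)^{-1}$.

\begin{proposition}
\label{prop_indices}
The partial indices of the deformed problem at $x$ are given by (\ref{indices}) with $r=\corank(\B(x)+\q)$.
\end{proposition}

{\it Proof.} By (\ref{RHi}), the matrix $A(z,x)=\Psi(z,x)\Psi(z,x_*)^{-1}$ is invertible and holomorphic in $x$ and in $z\in\C$. We have $J=A\,(\Id+\T(x_*)/z)$, so $\det J$ has order zero at the origin.

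Let $K(x)$ be the space of germs of meromorphic row vectors $y$ at $z=0$ for which $yJ$ is holomorphic. Both $J$ and $J^{-1}$ have at most simple poles. Hence every $y\in K(x)$ has the form $y_{-1}/z+y_0+O(z)$, and membership in $K(x)$ is a condition on $(y_{-1},y_0)$ alone. As $K(x)=K(x_*)A(\cdot,x)^{-1}$, this condition defines a subspace of $\C^{2n}$ which depends continuously on $x$.

The complement of the divisor is connected. By the deformed equations (\ref{RHi}), the matrix $\Psi_\q(z,x)\Psi_\q(z,x_*)^{-1}$ is holomorphic and invertible at $z=0$ for all $x$ in this complement. So by (\ref{dressing}) the condition there is $y_{-1}=-y_0\T(x)$, or
\begin{equation}
\label{K}
y_{-1}=-\pi\i\,cQ,\qquad c\,(\B+\q)=y_0Q^T\qquad\mbox{for some }c\in\C^g.
\end{equation}
Since $Q$ has rank $g$, conditions (\ref{K}) define an $n$-dimensional subspace at every point $x$, and this subspace depends continuously on $x$. They therefore describe $K(x)$ on the divisor as well.

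It follows that $h_2=0$, $h_1=r$ and $h_0=n$. By (\ref{hs}), the first two equalities say that all $\kappa_j\leq1$ and that exactly $r$ of them equal $1$. The third, together with $\sum\kappa_j=0$, says that all $\kappa_j\geq-1$. Hence exactly $r$ of them equal $-1$. $\Box$

\section{Periods of holomorphic differentials}
\label{sect_periods}

Let $\Per\subset\C^{2g}$ be the set of period vectors of non-zero holomorphic differentials at all points of $\Mh$.

\begin{theorem}
\label{thm_periods}
Let $g\geq1$ and $N\geq3$, and let the orders of the poles be arbitrary. A vector $\chi$ belongs to $\Per$ if and only if $\vol(\chi)>0$ and, in the case when $\chi$ is a lattice vector of degree $k$,
\begin{equation}
\label{bound}
g\leq N(k-1)+1.
\end{equation}
\end{theorem}

Throughout this section $N\geq3$. By Lemma \ref{lem_monodromy}, the space $\Mh$ then contains every covering from $\M$ with every canonical basis, and $\Per$ is invariant under $\Sp(2g,\Z)$. The proof of the theorem needs two further lemmas. The first removes multiple branch points without changing the periods.

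\begin{lemma}
\label{lem_Morse}
Let $\l$ be a function with the prescribed orders of poles and arbitrary finite critical points, on a genus $g$ surface with a canonical homology basis. Let $\omega$ be a holomorphic differential which does not vanish at any finite critical point of $\l$. Then the period vector $(\alpha,\beta)$ of $\omega$ is an interior point of $\Per$.
\end{lemma}

{\it Proof.} Among all triples $(\surf,\l,\omega)$ which satisfy the assumptions and have the period vector $(\alpha,\beta)$, choose one with the largest number of distinct finite critical values. In the family (\ref{unfolding}) consider the set $Y$ defined by the $g$ equations $\alpha\B(t)=\beta$. By (\ref{Rauch2}), the linear combination of their differentials at $t=0$ with coefficients $c_l$ is
\begin{equation}
\label{conormal}
2\pi\i\sum_{P,j}\Big(\underset{P}{\rm res}\;\frac{\zeta^j\omega\eta}{d\l}\Big)\,dt_{P,j},\qquad \eta=\sum_l c_l\omega_l.
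\end{equation}
The coefficients of (\ref{conormal}) are those of the principal parts of $\omega\eta/d\l$ at the finite critical points. If they all vanish, then $\eta$ has at least $n$ zeros, and so $\eta=0$. Thus $t\mapsto\alpha\B(t)$ is a submersion at $0$, and $Y$ is smooth.

Points of $Y$ near $0$ give triples with the same properties, so the number of critical values does not increase along $Y$. A polynomial (\ref{unfolding}) has a single critical value only if $t_{P,j}=0$ for all $j\geq1$. Hence these coordinates vanish on $Y$, and $t_{P,0}=t_{P',0}$ on $Y$ whenever $\l(P)=\l(P')$.

Suppose that the covering is not in $\M$. Then some covector $dt_{P,1}$ or $dt_{P,0}-dt_{P',0}$, $P\neq P'$, has the form (\ref{conormal}) with $\eta\neq0$. The poles of $\omega\eta/d\l$ at the critical points then have total order two, so $\eta$ has at least $n-2$ zeros. This is impossible, since $n-2\geq2g$ by (\ref{n}).

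So the covering lies in $\M$. The map $(\alpha,t)\mapsto(\alpha,\alpha\B(t))$ is a submersion, and its image is a neighbourhood of $(\alpha,\beta)$ contained in $\Per$. $\Box$

\medskip
The second lemma constructs coverings of a torus. We use the following standard fact on deformations of maps (see \cite{GHS}, Section 2). Let $\varphi:C\to X$ be a local embedding of a connected nodal projective curve into a smooth projective surface, and let ${\cal N}=K_C\otimes\varphi^*K_X^{-1}$ be its normal bundle, where $K_C$ is the dualizing sheaf. If $H^1({\cal N})=0$ and ${\cal N}$ has a section which does not vanish at any node, then $\varphi$ can be deformed to an immersion of a smooth curve.

\begin{lemma}
\label{lem_curves}
Let $E=\C/\Lambda$, and let $3\leq g\leq N(k-1)+1$. There exist a surface $\surf$ of genus $g$, a map $f:\surf\to E$ of degree $k$ which is surjective on first homology, and a function $\l$ with the prescribed orders of poles, such that $df\neq0$ at all finite critical points of $\l$.
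\end{lemma}

{\it Proof.} Choose a function $\l^0$ on $E$ with poles $p_i$ of orders $n_i+1$; it exists by the Riemann-Roch theorem. Its graph in $E\times\cp$ has self-intersection $2N$ and has contact of order $n_i+1$ with $E\times\{\infty\}$ at $(p_i,\infty)$. Separate the two curves by $n_i+1$ successive blow-ups at each of these points. Let $X$ be the resulting surface and $C_0\subset X$ the strict transform of the graph. Then $C_0^2=N$, and so $K_X\cdot C_0=-N$. The curve $C_0$ meets the total transform of $E\times\{\infty\}$ only at one point of the last exceptional curve over each $p_i$. It does so transversally, and this exceptional curve has multiplicity $n_i+1$ in the total transform.

Put $s=\lceil(g-1)/N\rceil$. Then $1\leq s\leq k-1$ and $2s\leq g-1\leq Ns$; for $s\geq2$ the lower bound follows from $g-1\geq N(s-1)+1\geq3s-2$. We can therefore write
\begin{equation*}
g-1=e_1+\dots+e_s,\quad 2\leq e_j\leq N,\qquad k-1=k_1+\dots+k_s,\quad k_j\geq1.
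\end{equation*}
Choose distinct finite regular values $u_1,\dots,u_s$ of $\l^0$ and connected unramified coverings $C_j\to E\times\{u_j\}$ of degrees $k_j$. The curve $C_0$ meets $E\times\{u_j\}$ transversally at $N$ points. Select $e_j$ of them and glue each to one of its preimages on $C_j$. We obtain a nodal curve $C=C_0\cup\dots\cup C_s$ of arithmetic genus $1+\sum e_j=g$ and a local embedding $\varphi:C\to X$.

The bundle $\varphi^*K_X$ has negative degree on $C_0$ and is trivial on the other components. Any section of it vanishes on $C_0$, hence at a point of each $C_j$, hence everywhere. Since $e_j\geq2$, the same argument applies to the curve $C^p$ obtained by normalizing any one node $p$. By Serre duality,
\begin{equation*}
H^1({\cal N})=H^0(C,\varphi^*K_X)^*=0,\qquad H^1({\cal I}_p\,{\cal N})=H^0(C^p,\varphi^*K_X)^*=0,
\end{equation*}
where ${\cal I}_p$ is the ideal of $p$. The second equality shows that a general section of ${\cal N}$ does not vanish at $p$.

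Thus $\varphi$ has a small deformation $\surf\to X$ which is an immersion of a smooth curve of genus $g$. Let $f$ and $\l$ be its projections to $E$ and $\cp$. The transversal intersections with the total transform of $E\times\{\infty\}$ persist, so $\l$ has the prescribed poles. The degree of $f$ is $1+\sum k_j=k$. Cycles on $C_0$ which avoid the nodes persist, so $f$ is surjective on homology. Finally, $df$ and $d\l$ have no common zero in the finite part, because the map is an immersion. $\Box$

\medskip
We also use Kapovich's description of orbit closures (\cite{Kap}; see \cite{CDF}, Appendix I). {\it Let $g\geq3$ and $\vol(\chi)>0$, and let $\Lambda$ be the closure of the group generated by the components of $\chi$. Consider the vectors of the same volume whose components generate a subgroup of $\Lambda$ meeting every connected component of $\Lambda$. They all lie in the closure of $\Sp(2g,\Z)\chi$. If $\Lambda$ is a lattice, they form a single orbit.}

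\medskip
{\it Proof of Theorem \ref{thm_periods}.} We first prove necessity. The volume is positive by Riemann's bilinear relations. If the period vector of $\omega$ is a lattice vector of degree $k$, then $f=\int\omega$ is a map of degree $k$ from $\surf$ to $E=\C/\Lambda$. The monodromy group of $\l$ is transitive and generated by transpositions. It is therefore the full symmetric group, and $\l$ has no non-trivial intermediate covering. Moreover, $f$ does not factor through $\l$, since every map $\cp\to E$ is constant. So $(f,\l)$ maps $\surf$ birationally onto a curve $C\subset E\times\cp$. We have $C^2=2kN$ and $K_{E\times\cp}\cdot C=-2N$. The arithmetic genus of $C$ is thus $N(k-1)+1$, which gives (\ref{bound}).

Conversely, let $\chi$ satisfy the conditions of the theorem, and suppose first that $g\geq3$. If $\chi$ is a lattice vector with the lattice $\Lambda$, apply Lemma \ref{lem_curves}. The periods of $df$ generate $\Lambda$ and have volume $\vol(\chi)$. In a suitable homology basis they therefore equal $\chi$. By Lemma \ref{lem_Morse}, $\chi$ is an interior point of $\Per$.

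If $\chi$ is not a lattice vector, then the closed group $\Lambda$ is either $\R w_1+\Z w_2$ or $\R w_1+\R w_2$, and we can rescale $w_1$ so that $\im(\bar w_1w_2)=\vol(\chi)$. The vector $\chi_k$ with
\begin{equation*}
\alpha=(w_1,w_1/k,0,\dots,0),\qquad\beta=(w_2,0,\dots,0)
\end{equation*}
is a lattice vector of degree $k$ which lies in the closure of the orbit of $\chi$. For large $k$ it is an interior point of $\Per$ by the previous paragraph. So the orbit of $\chi$ meets $\Per$, and $\chi\in\Per$.

Now let $g\leq2$. Then $\chi$ is the period vector of a differential $\omega$ on some surface $\surf$. This is obvious for $g=1$. For $g=2$ it is Haupt's theorem, since (\ref{bound}) reads $k\geq2$. By Lemma \ref{lem_Morse}, it suffices to find a function on $\surf$ with the prescribed poles which is not critical at the zeros of $\omega$. For $g=1$ there are no zeros.

For $g=2$, put $\mathfrak d=\sum(n_i+1)p_i$ with general points $p_i$. We claim that the divisors $\mathfrak d-p_i$ and $\mathfrak d-2Z$, where $\omega(Z)=0$, are non-special. In degree at least three this is automatic. In degree two the only special class is the canonical one, while our classes vary with the points $p_i$. Degree one occurs only for $\mathfrak d-2Z$ with $N=3$. If this divisor were always special, then by specialization $3p-2Z$ would be equivalent to a point $h(p)$ for every $p\in\surf$. The map $h:\surf\to\surf$ would multiply holomorphic differentials by three, which is impossible in genus two. This proves the claim. By the Riemann-Roch theorem, a general function in $H^0({\cal O}(\mathfrak d))$ has the polar divisor $\mathfrak d$ and is not critical at the points $Z$. $\Box$

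\begin{remark}
{\rm For $N=2$ and $g\geq3$ the group $\Delta$ is a proper subgroup of $\Sp(2g,\Z)$, so the choice of the component $\Mh$ matters. Theorem \ref{thm_periods} does not cover this case. The results of the next section do.}
\end{remark}

\section{Solvability of the deformed Riemann-Hilbert problem}
\label{sect_solv}

\begin{theorem}
\label{thm_RH}
Let $\M$ be any Hurwitz space with $g\geq1$ and $N\geq2$. Let $\q$ be a complex symmetric matrix, and let $\nu$ be the number of negative eigenvalues of $\im\q$.
\begin{enumerate}
\item[(a)] The deformed Riemann-Hilbert problem is solvable at every point of $\Mh$ if and only if $\nu=0$.
\item[(b)] Let $1\leq r<g$ and $r(r+1)/2\leq D$. The partial indices (\ref{indices}) occur at some point of $\Mh$ if and only if $r\leq\nu$. In that case the points where they occur project onto a dense subset of $\M$.
\end{enumerate}
\end{theorem}

We begin with a transversality statement. For a $g\times g$ matrix $M$, let $M'$ denote its upper left $r\times r$ block.

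\begin{lemma}
\label{lem_rank}
If $r(r+1)/2\leq D$, then the map $x\mapsto\B'(x)$ to symmetric $r\times r$ matrices is a submersion on a dense open subset of $\Mh$.
\end{lemma}

{\it Proof.} For $r=1$ this follows from (\ref{Rauch}). In general we use the Ax-Schanuel theorem (\cite{MPT}, Theorem 1.1) in the following form. Let $\pi$ be the projection from the Siegel half-space to the moduli space ${\cal A}$ of principally polarized abelian varieties with level three structure. Let $Z$ be an algebraic subvariety of the half-space, and let $X\subset{\cal A}$ be an irreducible algebraic subvariety. If a component of $Z\cap\pi^{-1}(X)$ has dimension greater than $\dim X-{\rm codim}\,Z$, then its image lies in a proper weakly special subvariety of ${\cal A}$.

Let $X$ be the Zariski closure of the image of $\Mh$; it is irreducible of dimension $D$. Since $\Delta$ is Zariski dense in the symplectic group, the Jacobian at a very general point $x$ has the Mumford-Tate group ${\rm GSp}(2g)$ \cite{Andre}. The adjoint group is simple, so the only weakly special subvarieties through such a point are the point itself and ${\cal A}$.

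Suppose that the generic rank $\rho$ of $\B'$ is less than $r(r+1)/2$. Choose a very general $x$, lying over a smooth point of $X$, at which $\B$ and $\B'$ have the ranks $D$ and $\rho$. Near $\B(x)$, the set $\pi^{-1}(X)$ is then the image of a neighbourhood of $x$. The variety $Z=\{\tau\mid\tau'=\B'(x)\}$ has codimension $r(r+1)/2$, and it meets this image in dimension
\begin{equation*}
D-\rho>D-r(r+1)/2\geq0.
\end{equation*}
So a proper weakly special subvariety of positive dimension passes through $\pi(\B(x))$, a contradiction. $\Box$

\begin{proposition}
\label{prop_Lagr}
Let $1\leq r<g$ and $r(r+1)/2\leq D$. Let $L\subset\C^{2g}$ be a Lagrangian subspace containing an $r$-dimensional subspace $F$ on which $\vol$ is positive definite. Then the points $x\in\Mh$ with $\dim\big(L\cap L(\B(x))\big)=r$ project onto a dense subset of $\M$.
\end{proposition}

{\it Proof.} Fix a point $x_0$ at which $\B'$ is a submersion, and put $\tau=\B'(x_0)$ and $G=\Sp(2g,\R)$.

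We first bring $L$ to a normal form. The space $F\oplus\bar F$ is the complexification of a real symplectic subspace $V_1$. Let $V_2$ be its symplectic complement. Since $L\subset F^\perp=F\oplus(V_2\otimes\C)$, we have $L=F\oplus L_2$, where $L_2$ is Lagrangian in $V_2\otimes\C$. The group $\Sp(2r,\R)$ is transitive on positive Lagrangian subspaces, so $F=L(\tau)$ in some symplectic basis of $V_1$. Real Lagrangian subspaces are Zariski dense among the complex ones, so one of them is transversal to $L_2$. Hence $L_2=L(\sigma)$ in some symplectic basis of $V_2$. A further real change of basis adds a multiple of the identity to $\sigma$ and makes it invertible. Thus for some $h_0\in G$,
\begin{equation*}
h_0L=L(M_0),\qquad M_0=\begin{pmatrix}\tau&0\\0&\sigma\end{pmatrix},\qquad\det\sigma\neq0.
\end{equation*}

For $t>0$ put $R_t={\rm diag}(\Id_r,\,t\,\Id_{g-r})$, and define $a_t\in G$ by $(\alpha,\beta)\mapsto(\alpha R_t^{-1},\beta R_t)$. Then $a_tL(M)=L(R_tMR_t)$. Since $r<g$, the elements $a_t$ leave every compact subset of $G$ as $t\to\infty$. By Lemma \ref{lem_monodromy}, $\Delta$ is a lattice in $G$. The Howe-Moore theorem \cite{HM} then implies that, for any non-empty open sets $O_1,O_2\subset G/\Delta$, the set $a_tO_1$ meets $O_2$ for all large $t$. We apply this to shrinking neighbourhoods of $h_0\Delta$ and $\Delta$, and obtain sequences
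\begin{equation*}
t_j\to\infty,\qquad u_j,v_j\to1\mbox{ in }G,\qquad\gamma_j\in\Delta,\qquad\mbox{with}\qquad a_{t_j}u_jh_0=v_j\gamma_j.
\end{equation*}

For large $j$ write $u_jL(M_0)=L(M_j)$ and $v_jL(\B(x))=L(\B_j(x))$. Then $M_j\to M_0$, and $\B_j\to\B$ uniformly near $x_0$. Since $v_j\gamma_jL=L(R_{t_j}M_jR_{t_j})$, we have
\begin{equation*}
\dim\big(\gamma_jL\cap L(\B(x))\big)=\corank W_j(x),\qquad W_j(x):=R_{t_j}^{-1}\B_j(x)R_{t_j}^{-1}-M_j.
\end{equation*}
Uniformly near $x_0$,
\begin{equation*}
W_j(x)\longrightarrow\begin{pmatrix}\B'(x)-\tau&0\\0&-\sigma\end{pmatrix}.
\end{equation*}
For large $j$ the lower right block of $W_j$ is therefore invertible. Its Schur complement $S_j(x)$ is a holomorphic symmetric $r\times r$ matrix of the same corank as $W_j(x)$, and $S_j\to\B'-\tau$ uniformly near $x_0$. The limit is a submersion which vanishes at $x_0$. By the implicit function theorem, $S_j$ vanishes at some points $x_j\to x_0$.

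At $x_j$ the corank of $W_j$ is exactly $r$. So the point $\gamma_j^{-1}x_j\in\Mh$ has the required property, and it has the same projection to $\M$ as $x_j$. By Lemma \ref{lem_rank}, the admissible points $x_0$ are dense. $\Box$

\medskip
{\it Proof of Theorem \ref{thm_RH}.} By Proposition \ref{prop_indices}, the rank of the partial indices at $x$ is the dimension of $L(-\q)\cap L(\B(x))$. The form $\vol$ is positive definite on $L(\B(x))$, and its restriction to $L(-\q)$ has exactly $\nu$ positive squares. Hence the rank never exceeds $\nu$. Proposition \ref{prop_Lagr} with $L=L(-\q)$ gives the rest of (b).

For $g\geq2$, part (a) follows from this bound and from (b) with $r=1$. For $g=1$ and $\im\q<0$ we need a point with $\B=-\q$. If $N\geq3$, it is given by Theorem \ref{thm_periods} with $\chi=(1,-\q)$. If $N=2$, it exists because every torus is a two-fold covering of either type and $\Delta={\rm SL}(2,\Z)$. $\Box$

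\medskip
The tau-function of the deformed problem is $\tau_W\det(\B+\q)$, where the Bergman tau-function $\tau_W$ has no zeros (\cite{Shr}, Section 4.4). We obtain the following alternative.

\begin{corollary}
Let $g\geq2$. If $\im\q\geq0$, the tau-function of the deformed Frobenius structure has no zeros. Otherwise its zeros project onto a dense subset of the Hurwitz space.
\end{corollary}

\begin{remark}
{\rm Part (a) and the corollary use only the case $r=1$, and so do not depend on the Ax-Schanuel theorem. The bound $r(r+1)/2\leq D$ in (b) cannot be improved. Symmetric matrices of corank $r$ have codimension $r(r+1)/2$. If this number exceeds $D$, then the matrices $\q$ for which $\B+\q$ has corank $r$ somewhere form a set of measure zero.}
\end{remark}

\section{Periods and partial indices: examples}
\label{sect_examples}

\subsection{Coverings of the square torus}

Let $g\geq3$ and $N\geq3$. The vector with $\alpha=(k,1,0,\dots,0)$ and $\beta=(\i,0,\dots,0)$ is a lattice vector of degree $k$. For $k=2$ it occurs on $\Mh$ if and only if $N\geq g-1$. On three-fold coverings it occurs if and only if $k\geq(g+2)/3$. If the entry $1$ is replaced by any irrational real number, the vector occurs on every Hurwitz space with $N\geq3$, for every $k\geq1$.

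\subsection{Hurwitz spaces of functions with simple poles}

For $g\geq2$ and simple poles, Segre's theorem (see \cite{ArC}) gives $D=\min(3g-3,\,2g+2N-5)$. In particular $D=2g-1$ for the space $\M_{g;0,0}$ of hyperelliptic coverings. The deformations of this space with $\q=\i\Id$ and $\q=-\i\Id$ have the same Stokes matrix and the same spectrum \cite{Shr}. The first problem is solvable everywhere. The second has partial indices of every rank $r<g$ with
\begin{equation*}
r\leq\frac{\sqrt{16g-7}-1}{2},
\end{equation*}
each over a dense set of hyperelliptic coverings. By Lemma \ref{lem_monodromy}, these ranks occur for $\q=-\i\Id$ on every Hurwitz space of genus $g$.

\subsection{Blocks of Riemann matrices}

Let $\tau$ be a symmetric $r\times r$ matrix with $\im\tau>0$, where $r<g$ and $r(r+1)/2\leq D$. The vectors with $\alpha=(c,0)$ and $\beta=(c\tau,c')$, where $c\in\C^r$ and $c'\in\C^{g-r}$, form a Lagrangian subspace. It meets $L(\B)$ in dimension $r$ exactly when $\B'=\tau$. By Proposition \ref{prop_Lagr}, every such $\tau$ is the upper left block of the Riemann matrix at some point of $\Mh$.

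\end{document}
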